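# Cannibalization at the Regularity Threshold: Correlation-Robust Pricing for a Unit-Demand Buyer

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller prices $n$ items for a unit-demand buyer, knows only the marginal value distributions, and maximizes revenue under the worst correlation. Babaioff, Feldman, Gonczarowski, Lucier and Talgam-Cohen proved that this problem is NP-hard to approximate within $n^{1/2-\epsilon}$, and asked whether regular marginals admit a constant-factor approximation. We show that Myerson regularity is the point at which polynomial inapproximability ends. For $\lambda$-regular marginals with any $\lambda>1$, and also for discrete regular marginals, the problem is NP-hard to approximate within $n^{1-\epsilon}$, which is the optimal exponent. For continuous regular marginals ($\lambda=1$), where no factor better than $n$ was known, we obtain a factor of $O(\log\log n)$ in polynomial time, and a constant factor in time $n^{O(\log\log n)}$ times a polynomial.

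## 1 Introduction

Sellers often know the demand for each product better than they know how the demands are related. In the correlation-robust model of Carroll [3], the seller knows the marginal distribution of each item's value, and an adversary chooses the correlation. For an additive buyer, selling each item at its monopoly price is optimal [3]. A unit-demand buyer is harder to handle, because a cheap item can draw her away from an expensive one. This effect is called *cannibalization*.

Babaioff et al. [1] showed that cannibalization makes optimal robust prices NP-hard to approximate within $n^{1/2-\epsilon}$. They also showed that a single price is a constant-factor approximation when the marginals have monotone hazard rate (MHR). Their main open question concerns the standard class in between: can a constant factor be obtained efficiently for *regular* marginals? For that class they showed that any $k$ distinct prices may lose a factor of $\Omega(n/k)$. To our knowledge, the best guarantee known was the factor $n$ achieved by a single price, and no hardness result was known.

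We study this question on the scale of $\lambda$-regularity [11], where $\lambda=1$ is Myerson regularity and a larger $\lambda$ is a weaker assumption. Our first result strengthens the hardness theorem of [1] in both its factor and its hypothesis.

**Theorem 1.1** (See Theorem 3.1). *For every $\epsilon>0$ and $\lambda>1$, it is NP-hard to approximate the optimal robust pricing within $n^{1-\epsilon}$, even if all marginals are $\lambda$-regular. The same holds if all marginals are discrete and regular.*

For the discrete notion of regularity [7], which [1] also refers to, the open question therefore has a negative answer unless P = NP. That notion constrains the revenue curve only at the support points. Continuous regularity constrains it everywhere, and our main result shows that the hardness then collapses.

**Theorem 1.2** (See Theorem 4.1). *For continuous regular marginals with values in $[1,v_{\max}]$, one can deterministically compute*

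1. *an $O(\log\log n)$-approximation in time $(n\log v_{\max})^{O(1)}$;*
2. *an $O(1)$-approximation in time $n^{O(\log\log n)}(\log v_{\max})^{O(1)}$.*

For $\lambda<1$, the MHR argument of [1] carries over (Observation 2.2). The resulting picture is as follows.

| Marginals | Polynomial-time factor | Further information |
|---|---|---|
| $\lambda$-regular, fixed $\lambda<1$ | $O(1)$ | a single price suffices |
| continuous regular | $O(\log\log n)$ | $O(1)$ in slightly superpolynomial time |
| $\lambda$-regular with $\lambda>1$, or discrete regular | $n$ | $n^{1-\epsilon}$ is NP-hard |

In particular, approximating the continuous regular case within a sufficiently large constant is not NP-hard unless $\mathrm{NP}\subseteq\mathrm{DTIME}(N^{O(\log\log N)})$. We do not obtain a constant factor and polynomial time simultaneously, so the following part of the question of [1] remains.

**Open Question 1.3.** *Can the $\log\log n$ be removed from Theorem 1.2?*

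### 1.1 Why Regularity Helps

Under regularity, the revenue curve of an item is essentially nonincreasing at high prices. An item's power to cannibalize therefore fades as the other prices move away from its own. We use this to reduce pricing, up to constant factors, to a scheduling problem in which each job is charged for the jobs shortly before it.

This charge depends approximately on the positions of the last job, the second to last, the fourth to last, and so on. Storing these $\log n$ positions directly costs $\Theta(\log n)$ bits each in general, so we name them indirectly. Most are described by a nearby round number, using a constant number of bits on average. The others are described by a weight, as the earliest position by which that weight can be collected. If this position is close to the true one, it can stand in for it. If it is much earlier, we can switch to the schedule that attains it. An entropy argument bounds the number of names of the second kind.

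### 1.2 Other Related Work

Correlation-robust design has also been studied for budgeted additive buyers [9] and single-item auctions [2]. With independent values, unit-demand pricing has a constant-factor approximation [5].

Our reduction follows [1] in giving each vertex of a graph its own value scale, and Lemma 2.1 abstracts their analysis of geometrically spaced prices. The counting argument for graph powers in Lemma 3.3 is due to Chalermsook, Laekhanukit and Nanongkai [4], who used it for semi-induced matchings. The consequence of regularity that our algorithm needs is the *quasi-regularity* of Feng and Jin [8]. Keeping geometrically spaced markers is the idea behind exponential histograms [6], and minimizing a resource for each rounded profit is familiar from knapsack [10].

## 2 Preliminaries

### 2.1 Model

Item $i\in[n]$ has marginal $F_i$, and we write $q_i(x)=\Pr[v_i\ge x]$. Given prices $p\in[0,\infty]^n$, the buyer takes an item maximizing $v_i-p_i$, or nothing if all utilities are negative. Our results hold for every tie-breaking rule.

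Let $R(p)$ be the infimum of the expected payment over joint distributions with these marginals, and let $R^*=\sup_pR(p)$. A pricing is an *$\alpha$-approximation* if $R(p)\ge R^*/\alpha$. No item earns more than its monopoly revenue, so offering only the best item is an $n$-approximation.

The following lemma supplies the revenue lower bounds for our multi-item pricings.

**Lemma 2.1.** *If the finite prices in $p$ are positive and any two differ by a factor of at least $2$, then*
$$R(p)\ \ge\sum_{i:\,p_i<\infty}\frac{p_i}{2}\Big(q_i(2p_i)-\sum_{j:\,p_j<p_i}q_j(p_i)\Big).$$

*Proof.* Suppose $v_i\ge2p_i$ and every cheaper item has value below $p_i$. Then item $i$ gives positive utility and beats every cheaper item, so the payment $P$ is at least $p_i$. By a union bound, this event has probability at least the expression in parentheses. The spacing of the prices gives $P\ge\sum_i\frac{p_i}2\mathbf 1[P\ge p_i]$. Take expectations. ∎

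### 2.2 Regularity

For $\lambda>0$, a marginal is *$\lambda$-regular* if its support is an interval, it has no atom except possibly at the top of the support, and $q^{-\lambda}$ is convex on the support. The top atom permits truncation, as in [1]. We call $1$-regular marginals *continuous regular*. For smooth distributions, this is equivalent to monotonicity of the virtual value [11].

A distribution on $a_1<\dots<a_k$ is *discrete regular* [7] if its virtual values are nondecreasing. These are $\varphi_k=a_k$ and
$$\varphi_s=a_s-(a_{s+1}-a_s)\frac{q(a_{s+1})}{\Pr[v=a_s]}=\frac{a_sq(a_s)-a_{s+1}q(a_{s+1})}{\Pr[v=a_s]}\qquad(s<k).$$

Since $q=1$ to the left of the support, $\lambda$-regularity implies that
$$\frac{q(x)^{-\lambda}-1}{x}\quad\text{is nondecreasing in }x>0,\tag{1}$$
where the value $+\infty$ is allowed.

**Observation 2.2.** *For fixed $\lambda<1$, a single price is an $O(1)$-approximation for $\lambda$-regular marginals.*

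*Proof.* We follow the MHR argument of [1]. Offering the item with the largest median $\mu$ at price $\mu$ earns at least $\mu/2$. By (1), $q_i(x)\le((2^\lambda-1)x/\mu)^{-1/\lambda}$ for all $i$ and all $x>\mu$. The comonotonic distribution therefore has expected welfare $\int_0^\infty\max_iq_i(x)\,dx=O(\mu)$, which bounds $R^*$. ∎

## 3 Hardness of Approximation

**Theorem 3.1.** *Fix $\epsilon>0$ and a rational $\lambda>1$. Computing an $n^{1-\epsilon}$-approximation is NP-hard in each of the following cases, with marginals described by $\mathrm{poly}(n)$ bits:*

- *(a) all marginals are discrete regular;*
- *(b) all marginals are $\lambda$-regular, with $q_i^{-\lambda}$ piecewise linear.*

Irrational $\lambda>1$ is covered as well, since $\lambda$-regularity becomes weaker as $\lambda$ grows. We use Zuckerman's theorem [12]: for every $\delta>0$, it is NP-hard to distinguish $m$-vertex graphs with independence number $\alpha(G)\ge m^{1-\delta}$ from those with $\alpha(G)\le m^\delta$.

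### 3.1 Reduction Construction and Proof Outline

Let $d$ be a constant. Let $\Gamma$ be the graph on $V(G)^d$ in which two tuples are adjacent if they are adjacent in some coordinate. A set of tuples is independent exactly when all its projections are, so $\alpha(\Gamma)=\alpha(G)^d$. Label the vertices of $\Gamma$ by $1,\dots,n$, where $n=m^d$ is assumed large. These are the items.

In case (a), set $\lambda=2$ for the purpose of choosing parameters. Choose an integer $\kappa\ge4$ such that $\kappa\lambda$ is an integer and $\kappa(\lambda-1)\ge4$. Put
$$D=n^\kappa,\qquad y_k=D^{3k}\quad(0\le k\le n),\qquad K_i=\{0,i\}\cup\{k:k\text{ is adjacent to }i\}.$$
The *knots* of item $i$ are the numbers $y_k$ with $k\in K_i$.

Let $s\ge1$ be random with $\Pr[s\ge x]=1/x$. The marginal $F_i$ is the law of $V_i(s)$, defined as follows. If $s$ is at least the last knot, $V_i(s)$ is that knot. If $a\le s<b$ for consecutive knots $a,b$, then
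$$\text{(a)}\quad V_i(s)=a,\qquad\qquad\text{(b)}\quad V_i(s)=a+(b-a)\frac{s^\lambda-a^\lambda}{b^\lambda-a^\lambda}.$$

In both cases $q_i(y)=1/y$ at every knot $y$. In case (a), all virtual values but the last are therefore zero, so $F_i$ is discrete regular. In case (b), $q_i^{-\lambda}$ is the linear interpolation of the convex function $x^\lambda$ at the knots, so $F_i$ is $\lambda$-regular.

Define $\psi_k(s)=y_k\mathbf 1[s\ge y_k]$ in case (a), and $\psi_k(s)=y_k\min\{1,(s/y_k)^\lambda\}$ in case (b). Then
$$\max_{k\in K_i}\psi_k(s)\ \le\ V_i(s)\ \le\ \sum_{k\in K_i}\psi_k(s).\tag{2}$$
This is immediate in case (a), and beyond the last knot. In case (b), for $a\le s<b$, it follows from
$$\max\{a,\ b(s/b)^\lambda\}\le V_i(s)\le a+b(s/b)^\lambda .$$
These inequalities are linear in $s^\lambda$ and can be checked at $s=a$ and $s=b$. Knots beyond $b$ have smaller $\psi_k(s)$ than $b$ does.

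An item can thus earn noticeable revenue only near one of its knots, and a cheaper item sharing that knot takes this revenue away. The graph power ensures that few items can profit from a knot other than their own.

### 3.2 Proof

**Lemma 3.2.** $R^*\ge\alpha(G)^d/8$.

*Proof.* Let $I$ be a maximum independent set of $\Gamma$. Offer each $i\in I$ at price $y_i/2$, and offer nothing else. For distinct $i,j\in I$ we have $i\notin K_j$, so (2) gives
$$V_j(2ny_i)\le\frac{2y_i}{D^3}+n\cdot2ny_i\Big(\frac{2n}{D^3}\Big)^{\lambda-1}<\frac{y_i}2 .$$
Hence $q_j(y_i/2)\le1/(2ny_i)$. As $q_i(y_i)=1/y_i$, each $i\in I$ contributes at least $1/8$ in Lemma 2.1. ∎

Now fix any pricing $p$. For $k\in[n]$, let $j(k)$ be a cheapest item $j$ with $k\in K_j$, and let $\pi_k$ be its price. Call $k$ *active* if $y_k/D^2\le\pi_k\le2y_k$. Let $A(p)$ be the number of active indices.

**Lemma 3.3.** *Every pricing satisfies*
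$$R(p)\le3+\frac{\lambda}{\lambda-1}\big(A(p)+1\big)\qquad\text{and}\qquad A(p)\le\alpha(G)^d+dm^2 .$$

*Proof.* Use the joint distribution $v_i=V_i(s)$ with a common $s$. The zones $Z_k=[y_k/D,\,y_kD]$ are disjoint. Let $e(s)=\sum_{k:\,s\notin Z_k}\psi_k(s)$. Integration against the density $s^{-2}$ gives
$$\mathbb E[\psi_k]\le\frac\lambda{\lambda-1},\qquad \mathbb E[e]\le(n+1)\Big(\frac{D^{1-\lambda}}{\lambda-1}+\frac1D\Big)\le1 .$$

Suppose the buyer takes item $i$. Unless $s\in Z_k$ for some $k\in K_i$, (2) gives $p_i\le e(s)$. Otherwise it gives $p_i\le\psi_k(s)+e(s)$, which we use when $k$ is active or $k=0$. Two cases remain.

- If $\pi_k>2y_k$, then $p_i\ge\pi_k>2\psi_k(s)$. Hence $p_i\le2e(s)$.
- If $\pi_k<y_k/D^2$, then $V_i(s)-p_i\ge V_{j(k)}(s)-\pi_k\ge\psi_k(s)-\pi_k$. Hence $p_i\le\pi_k+e(s)$. Moreover, $\pi_k\Pr[s\in Z_k]\le1/D$.

Summing these contributions proves the first bound.

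If $k<k'$ are both active, then $\pi_k\le2y_k<y_{k'}/D^2\le\pi_{k'}$. By the definition of $\pi_{k'}$,
$$k'\notin K_{j(k)}.\tag{3}$$
The active indices with $j(k)=k$ therefore form an independent set of $\Gamma$.

Every other active $k$ is adjacent to $j(k)$ in some coordinate $c$. Assign to it the triple $(c,\,j(k)_c,\,k_c)$. If $k<k'$ received the same triple, then $j(k)$ and $k'$ would be adjacent in coordinate $c$, contradicting (3). There are at most $dm^2$ triples, which proves the second bound. ∎

*Proof of Theorem 3.1.* Take $\delta=\epsilon/3$ and $d=\lceil2/\delta\rceil$. The construction has polynomial size.

If $\alpha(G)\ge m^{1-\delta}$, then by Lemma 3.2 an $n^{1-\epsilon}$-approximation $p$ has $R(p)\ge n^{2\delta}/8$. Lemma 3.3 then gives $A(p)=\Omega(n^{2\delta})$. If $\alpha(G)\le m^\delta$, every pricing has $A(p)\le(d+1)n^\delta$. Computing $A(p)$ distinguishes the two cases. ∎

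## 4 Continuous Regular Marginals

Assume that values lie in $[1,v_{\max}]$, where $v_{\max}\ge2$. The algorithm accesses the marginals only by evaluating $q_i$ at powers of two. We count arithmetic operations, read $\log\log n$ as at least $1$, and do not optimize constants.

**Theorem 4.1.** *For continuous regular marginals and every integer $\beta\ge1$, an $O(\beta)$-approximation can be computed deterministically in time*
$$(n\log v_{\max})^{O(1)}\cdot n^{O((\log\log n)/\beta)} .$$

Theorem 1.2 consists of the cases $\beta=\lceil\log\log n\rceil$ and $\beta=1$.

### 4.1 A Scheduling Problem

Let $M=\max_{i,\,k\ge0}2^kq_i(2^k)$. A single price earns $M$. Take consecutive powers of two $x_0>x_1>\dots>x_T$ such that
$$4M\le x_T<8M,\qquad x_0>v_{\max},\qquad 1\le T=O(\log v_{\max}).$$
We call $1,\dots,T$ the *slots*, so later slots correspond to lower prices. Define
$$r_i(t)=\frac{x_tq_i(x_t)}{1-q_i(x_t)}\qquad(0\le t\le T).$$
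Then $r_i(0)=0$, and $q_i(x_t)\le M/x_t\le1/4$ gives
$$x_tq_i(x_t)\le r_i(t)\le\tfrac43x_tq_i(x_t).$$
By (1) with $\lambda=1$, **each $r_i$ is nondecreasing in $t$**. This is our only use of regularity, so Theorem 4.1 also holds for the quasi-regular distributions of [8].

**Definition 4.2.** A *schedule* is a sequence of $m\le n$ *jobs* $(t_a,i_a)$ with slots $t_1<\dots<t_m$. Items may repeat.

- Job $a$ has *weight* $r_{i_a}(t_a)$ and *load* $\sum_{b<a}r_{i_a}(t_b)$.
- The weight of the schedule is the sum of the job weights.
- The schedule is *$c$-feasible* if each job's load is at most $c$ times its weight.
- The schedule *ends* at $t_m$, or at $0$ if it is empty.

Let $\mathrm{OPT}$ be the maximum weight of an $8$-feasible schedule.

The load measures the damage that a job's item does to the more expensive items. Deleting jobs preserves feasibility.

### 4.2 From Prices to Schedules and Back

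**Lemma 4.3.** $R^*\le8M+8\,\mathrm{OPT}$.

*Proof.* Fix a pricing $p$. We select a set $J$ of items, build a joint distribution under which $J$ accounts for the revenue, and turn $J$ into a schedule.

*Selection.* Start with $J=\emptyset$. In rounds $t=T,\dots,1$, let
$$d_t=\max\{q_i(x_t):i\notin J,\ p_i<x_{t-1}\},$$
where an empty maximum is $0$. If $d_t>\sum_{j\in J}q_j(x_{t-1})$, add a maximizer $j$ to $J$, and set $\tau_j=t$ and $\mu_j=d_t$. Each $j\in J$ has $p_j<2x_{\tau_j}$. Also $\sum_j\mu_j\le\sum_tM/x_t\le1/2$.

*The joint distribution.* For $j\in J$ and $1\le t\le\tau_j$, create an interval labeled $(j,t)$ of length $\Pr[x_t\le v_j<x_{t-1}]$. Lay these intervals consecutively in $[0,1]$, starting at $0$, in nondecreasing order of $t$. Let $E_j$ be the union of the intervals of item $j$, so $|E_j|=\mu_j$. For $i\notin J$, let $E_i=\emptyset$.

Draw $U$ uniformly from $[0,1]$ and set the values as follows.

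- If $U$ lies in interval $(j,t)$, draw $v_j$ from $F_j$ conditioned on $[x_t,x_{t-1})$.
- For each $i$ with $U\notin E_i$, put $u_i=|E_i\cup[0,U]|$ and $v_i=\sup\{x:q_i(x)\ge u_i\}$.

Conditioned on $U\notin E_i$, the variable $u_i$ is uniform on $(|E_i|,1]$. The marginals are therefore correct. Moreover, almost surely, when $U\notin E_i$:

- $v_i\ge x$ implies $U\le u_i\le q_i(x)$;
- if $i\in J$, then $v_i<x_{\tau_i}$.

*The revenue.* Suppose the buyer takes item $i$ at a price $p_i\ge x_T$. We claim that, almost surely, some $j\in J$ satisfies
$$p_i<2x_{\tau_j}\qquad\text{and}\qquad U\in E_j\cup[0,\mu_j].$$

If $U\in E_i$, take $j=i$. Otherwise let $v_i\in[x_t,x_{t-1})$. Item $i$ was not yet selected in round $t$, and $p_i\le v_i<x_{t-1}$. Thus $U\le q_i(x_t)\le d_t$.

If round $t$ selected an item $j$, that item satisfies the claim. If it selected nothing, then $d_t$ is at most the total length of the intervals $(j,t')$ with $t'<t$. These intervals come first, so $U$ lies in one of them. Its item $j$ has $v_j\ge x_{t-1}>v_i$. The buyer nevertheless took $i$, so $p_i<p_j<2x_{\tau_j}$. This proves the claim.

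Writing $W=\sum_{j\in J}r_j(\tau_j)$, we obtain
$$R(p)\le x_T+\sum_{j\in J}2x_{\tau_j}\cdot2\mu_j\le8M+4W .$$

*The schedule.* Sort the pairs $(\tau_j,j)$ by slot and call them $(t_a,i_a)$. The selection rule gives, for every $b$,
$$\sum_{a>b}r_{i_a}(t_b-1)\le\tfrac83\,r_{i_b}(t_b).$$
By monotonicity, the load of job $a$ is at most $r_{i_a}(t_a)+\sum_{b\le a-2}r_{i_a}(t_{b+1}-1)$. The total load is therefore at most $W+\frac83W\le4W$.

Delete the jobs whose load exceeds $8$ times their weight. This removes weight at most $W/2$, so $W\le2\,\mathrm{OPT}$. ∎

**Lemma 4.4.** *From a $c$-feasible schedule of weight $W$, one can compute in polynomial time a pricing with $R(p)\ge W/(64(c+1))$.*

*Proof.* Let $g_b=x_{t_b}q_{i_b}(x_{t_b})$, so that $\sum_bg_b\ge\frac34W$. For $b<a$, let
$$\pi_{ab}=x_{t_b}\,q_{i_a}(x_{t_b}/2)\le2r_{i_a}(t_b+1)\le2r_{i_a}(t_{b+1}).$$
Feasibility gives $\sum_{b<a}\pi_{ab}\le2(c+1)\,r_{i_a}(t_a)$ for every $a$. For a set $X$ of jobs, put
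$$\Phi(X)=\sum_{b\in X}g_b-\sum_{a,b\in X:\ b<a}\pi_{ab}.$$

Keep each job independently with probability $\rho=1/(8(c+1))$. Then
$$\mathbb E[\Phi]\ge\tfrac34\rho W-2(c+1)\rho^2W=\rho W/2 .$$
The method of conditional expectations finds a set $X$ with at least this value.

If jobs $b<a$ in $X$ use the same item, then $\pi_{ab}\ge g_b$, so deleting $b$ does not decrease $\Phi$. We may therefore assume that the items in $X$ are distinct. Offer item $i_b$ at price $x_{t_b}/2$ for $b\in X$, and offer nothing else. Lemma 2.1 gives $R(p)\ge\Phi(X)/4$. ∎

The next section proves the following proposition.

**Proposition 4.5.** *A $108$-feasible schedule of weight at least $\mathrm{OPT}/(8\beta)$ can be computed in time $(nT)^{O(1)}n^{O((\log\log n)/\beta)}$.*

*Proof of Theorem 4.1.* Apply Lemma 4.4 to the schedule from Proposition 4.5. Output the resulting pricing or the single price earning $M$, whichever has the larger proven guarantee. That guarantee is $\Omega(M+\mathrm{OPT}/\beta)$, which is $\Omega(R^*/\beta)$ by Lemma 4.3. ∎

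## 5 The Scheduling Algorithm

If all $r_i$ vanish, there is nothing to prove. Otherwise, rescale them by a common factor so that $\max_{i,t}r_i(t)=2n$. Put
$$H=1+\lfloor\log_2n\rfloor,\qquad L=1+\frac{\log_2(2n)}\beta .$$

### 5.1 Markers, Names, and the Algorithm

The algorithm runs in steps $a=1,\dots,n$. It builds pools $\mathcal P_0\subseteq\mathcal P_1\subseteq\cdots$ of $108$-feasible schedules, where each schedule in $\mathcal P_a$ has at most $a$ jobs.

The *level* $h(b)$ of a positive integer $b$ is the exponent of the largest power of two dividing it. An index $b$ is

- *live at step $a$* if $0\le a-b<2^{h(b)+1}$;
- *remembered at step $a$* if $0<a-b\le2^{h(b)+2}$.

The *context* of $b$ consists of the indices that are live at step $b$ and have level greater than $h(b)$. We use three facts.

- **(F1)** At step $a$, each level $h$ has at most two remembered indices. It has exactly one live index if $a\ge2^h$.
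- **(F2)** The indices live at step $a$ are $a$ itself, its context, and $a-2^j$ for $0\le j<h(a)$. All except $a$ are also live at step $a-1$.
- **(F3)** Every index live at step $a-1$ is remembered at step $a$. If $b$ is remembered at step $a$, so is its context.

The last assertion holds because $2^{h+2}+2^{h'+1}\le2^{h'+2}$ when $h'>h$. The others follow directly from the definitions.

A *marker* for index $b$ is a number $z_b\in\{0,\dots,T\}$. A schedule *obeys $z_b$ at step $a$* if at most
$$a-b+2^{h(b)}$$
of its jobs have slots greater than $z_b$. This allowance grows by one per step, so appending one job per step preserves obedience.

A marker can be named in two ways.

- A *slot name* gives $z_b$ itself.
- A *weight name* is a number $u$. Consider the schedules in $\mathcal P_b$ that have weight at least $u$ and obey, at step $b$, the markers of the context of $b$. The name denotes the earliest end among these schedules.

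A *guess* for step $a$ assigns a name to every index remembered at step $a$. By (F3), its markers can be computed from the earlier pools, working from the highest level down. Guesses are written in a fixed binary code, given in the proof of Lemma 5.2. For a sufficiently large absolute constant $C$, let
$$\Lambda=C\big(\log(nT)+L\log(2H)\big).$$

> **Algorithm 1.** Let $\mathcal P_0$ contain only the empty schedule. For $a=1,\dots,n$, initialize $\mathcal P_a=\mathcal P_{a-1}$. Then, for every guess of at most $\Lambda$ bits and every slot $t$:
>
> 1. Compute the markers of the guess. Skip the guess if one of them is undefined.
> 2. Take a heaviest $S\in\mathcal P_{a-1}$ that ends before $t$ and obeys, at step $a-1$, the markers of all indices live at that step.
> 3. For every item $i$, add $S$ followed by $(t,i)$ to $\mathcal P_a$ if this schedule is $108$-feasible.
>
> Return a heaviest schedule in $\mathcal P_n$.

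The pools have size $O(n^2T2^\Lambda)$, so the running time is as claimed in Proposition 4.5. It remains to bound the weight of the output.

### 5.2 A Target Schedule and Its Names

Take an optimal $8$-feasible schedule. Since $\mathrm{OPT}\ge2n$, deleting the jobs of weight below $1$ loses at most half of its weight. Divide $[1,2n]$ into $\beta$ ranges of ratio $(2n)^{1/\beta}$. Keep only the jobs in the range that carries the most weight. Call the result the *target*, and denote its jobs by $(t^*_a,i^*_a)$ for $1\le a\le m$.

Let $w_a=\lfloor r_{i^*_a}(t^*_a)\rfloor$ and $W=\sum_aw_a$. Then
$$W\ge\frac{\mathrm{OPT}}{4\beta},\qquad1\le w_a\le2n,\qquad\frac{\max_aw_a}{\min_aw_a}\le2^L .$$
For integers $a$ outside $[1,m]$, set $w_a=0$, and let $t^*_a$ be $t^*_1$ if $a<1$ and $t^*_m$ if $a>m$. Write $w(I)=\sum_{a\in I}w_a$.

For an index $b\le m$ of level $h$, let
$$W_b=w\big((b,\,b+2^{h+3}]\big).$$
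Each job is counted in at most four of the $W_b$ of any one level. If $h\ge3$, define the *core* of $b$ as
$$I_b=(b-3\cdot2^{h-3},\ b-2^{h-3}].$$
Cores of the same level are disjoint. An index of level at least $3$ is *thin* if $w(I_b)<W_b/256$, and *thick* otherwise. Thick indices will receive slot names, and thin indices will receive weight names.

Let $D_j(a)=t^*_{a+2^j}-t^*_{a-2^j}+1$. This is nondecreasing in $j$ and lies in $[1,T]$. For $b$ of level $h$, define
$$\gamma_b=\begin{cases}0&\text{if }h\le2,\\[2pt] \min_{a\in I_b}\log_2\dfrac{D_{h+4}(a)}{D_{h-3}(a)}&\text{if }b\text{ is thick},\\[2pt] \log_2(2H)&\text{if }b\text{ is thin}.\end{cases}$$
Let $\mathrm{cost}(a)$ be the sum of $\gamma_b$ over the indices remembered at step $a$.

**Lemma 5.1.** *For an absolute constant $C_1$,*
$$\sum_aw_a\,\mathrm{cost}(a)\le C_1W\big(\log T+L\log(2H)\big).$$

*Proof.* The left side is at most $\sum_bW_b\gamma_b$. For the thick indices, telescoping gives
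$$\sum_{b\text{ thick}}W_b\gamma_b\le256\sum_aw_a\sum_{h\ge3}\log_2\frac{D_{h+4}(a)}{D_{h-3}(a)}\le256\cdot7\,W\log_2T .$$

It remains to show that $\sum_{b\text{ thin}}W_b=O(LW)$. For $x\in\mathbb Z$, define
$$\bar w_j(x)=2^{-j}\,w\big((x,x+2^j]\big),\qquad\Psi_j=\sum_x\bar w_j(x)\ln\bar w_j(x).$$
We have $\sum_x\bar w_j(x)=W$, and $\Psi_j$ is nonincreasing in $j$ by Jensen's inequality.

Split the window $(x,x+2^{j+7}]$ into $128$ equal parts. When the window has positive weight, let $\theta_x$ be the distribution of that weight among the parts. Then
$$\Psi_j-\Psi_{j+7}=\sum_x\bar w_{j+7}(x)\,\mathrm{KL}(\theta_x\,\|\,\mathrm{uniform}).\tag{4}$$

Let $b$ be thin of level $h=j+3$. Consider the $2^j$ integers $x$ with $b-3\cdot2^j\le x<b-2\cdot2^j$. For each of them, the first part of the window lies in $I_b$, and the whole window contains $(b,b+2^{h+3}]$. Thus $\bar w_{j+7}(x)\ge2^{-j-7}W_b$, and the first part has share less than $1/256$. By Pinsker's inequality, the divergence in (4) is at least $2^{-15}$.

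These ranges of $x$ are disjoint for distinct $b$ of the same level. Hence
$$\sum_{b\text{ thin},\ h(b)=h}W_b\le2^{22}(\Psi_{h-3}-\Psi_{h+4}).$$
Summing over $h$ gives at most $7\cdot2^{22}(\Psi_0-\Psi_k)$, where $k=\lfloor\log_2m\rfloor+4$.

Finally, $\Psi_0\le W\ln w_{\max}$, where $w_{\max}$ and $w_{\min}$ are taken over the $m$ jobs. The function $\bar w_k$ is supported on at most $17m$ points, so
$$\Psi_k\ge W\ln\frac W{17m}\ge W\ln\frac{w_{\min}}{17}.$$
Therefore $\Psi_0-\Psi_k=O(LW)$. ∎

Call $a\in[1,m]$ *good* if $\mathrm{cost}(a)\le4C_1(\log T+L\log(2H))$. By Markov's inequality, the good jobs carry at least $3W/4$ of the total.

For thin $b$, let $\delta_b$ be the power of two in $\big(W_b/(32H),\,W_b/(16H)\big]$. For all other $b$, let $\delta_b=0$. The weight that we aim to collect by step $a$ is
$$\sigma_a=\sum_{b=1}^a\big(w_b\mathbf 1[b\text{ is good}]-\delta_b\big).$$
Since $\sum_bW_b\le4HW$, we have $\sum_b\delta_b\le W/4$. Hence
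$$\sigma_m\ge W/2.\tag{5}$$

We now give each index $b\le m$, of level $h$, its *target name*.

- If $h\le2$, it is the slot name $t^*_b$.
- If $b$ is thick, let $\ell_b=t^*_b-t^*_{b-2^{h-1}}+1$ and $e_b=\lfloor\log_2\ell_b\rfloor$. Its slot name is a multiple of $2^{e_b}$ in $[t^*_{b-2^{h-1}},t^*_b]$. Such a multiple exists because the interval contains $\ell_b$ integers.
- If $b$ is thin, its weight name $u_b$ is the least multiple of $\delta_b$ that is at least $\sigma_b$.

**Lemma 5.2.** *For $a\le m$, the guess formed by the target names can be written in $O(\log(nT)+\mathrm{cost}(a))$ bits. In particular, Algorithm 1 tries this guess whenever $a$ is good.*

*Proof.* The code begins with:

- the numbers $t^*_a$ and $\sigma_{a-1}$;
- the type of each remembered index;
- the at most six names of level at most $2$;
- the nondecreasing sequence $k_h=\lceil\log_2(t^*_a-t^*_{a-2^{h+3}}+1)\rceil$ for $0\le h<H$, with its differences written in unary.

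The number $\sigma_{a-1}$ has absolute value at most $2n^2$ and is a multiple of a power of two exceeding $1/(32H)$. This initial part therefore takes $O(\log(nT))$ bits.

Let $b$ be a remembered thick index of level $h$. Its name is one of the $2^{k_h-e_b}$ multiples of $2^{e_b}$ in $(t^*_a-2^{k_h},\,t^*_a]$. Write $k_h-e_b$ in unary, and then specify the multiple. For every $a'\in I_b$,
$$\ell_b\ge D_{h-3}(a')\qquad\text{and}\qquad t^*_a-t^*_{a-2^{h+3}}+1\le D_{h+4}(a').$$
Hence $k_h-e_b\le\gamma_b+2$, and the name takes $O(1+\gamma_b)$ bits.

For each remembered thin index $b$, write the exponent of $\delta_b$, using $O(\log(2H))$ bits. To specify $u_b$, use the identity
$$\sigma_b=\sigma_{a-1}-\sum_{b<b'<a}w_{b'}\mathbf 1[b'\text{ is good}]+\sum_{b<b'<a}\delta_{b'} .$$
The first sum lies in $[0,W_b]$. In the second sum, the indices of level at least $h(b)$ are remembered, so the decoder knows their terms. Each index $b'$ of lower level has
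$$(b',\,b'+2^{h(b')+3}]\subseteq(b,\,b+2^{h(b)+3}],$$
so these terms total at most $4HW_b/(16H)=W_b/4$.

The decoder thus knows $\sigma_b$ to within $W_b<32H\delta_b$. This leaves $O(H)$ possibilities for $u_b$, which take another $O(\log(2H))$ bits. Summing over the at most $2H$ remembered indices proves the bound. ∎

### 5.3 The Algorithm Keeps Up with the Target

We first show that any schedule obeying early enough markers can accept the next target job.

**Lemma 5.3.** *Suppose that $z_b\le t^*_b$ for all indices $b$ live at step $a-1$. Let $S\in\mathcal P_{a-1}$ end before $t^*_a$ and obey these markers at step $a-1$. Then $S$ followed by $(t^*_a,i^*_a)$ is $108$-feasible.*

*Proof.* Fix a slot $z\le t^*_a$. Let $k\ge1$ be the number of target jobs among $1,\dots,a$ whose slot is at least $z$. We claim that $S$ has at most $12k$ jobs with slot at least $z$.

Choose $h$ with $k\le2^h<2k$. If $a-1<2^{h+1}$, then $S$ has fewer than $4k$ jobs altogether. Otherwise, levels $h$ and $h+1$ both have live indices at step $a-1$. They are distinct multiples of $2^h$, so the smaller one, $b$, satisfies $b\le a-1-2^h\le a-k$. Thus $z_b\le t^*_b<z$. By obedience, the number of jobs in question is at most
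$$a-1-b+2^{h(b)}<3\cdot2^{h(b)}<12k .$$

Let $r=r_{i^*_a}$. Multiply the claim by $r(z)-r(z-1)\ge0$ and sum over $z\le t^*_a$. The load of the appended job is then at most
$$12\sum_{b=1}^ar(t^*_b)\le12\cdot9\,r(t^*_a),$$
because the target is $8$-feasible. The loads of the earlier jobs do not change. ∎

**Lemma 5.4.** *The target names denote markers $z_b\le t^*_b$ for all $b\le m$. For each $1\le a\le m$, there is a schedule $S_a\in\mathcal P_a$ that*

- *ends no later than $t^*_a$;*
- *has weight at least $\sigma_a$;*
- *obeys, at step $a$, the markers of all indices live at that step.*

*Proof.* We use induction on $a$, starting from the empty schedule $S_0$.

First we find a schedule $S\in\mathcal P_a$ that ends by $t^*_a$, has weight at least $\sigma_a+\delta_a$, and obeys at step $a$ the markers of all indices live at step $a-1$. If $a$ is not good, take $S=S_{a-1}$. If $a$ is good, then by Lemma 5.2 the algorithm tries the target names with $t=t^*_a$. It picks a schedule at least as heavy as $S_{a-1}$. By Lemma 5.3, it then adds the extension of that schedule by $(t^*_a,i^*_a)$ to the pool. Take this extension as $S$.

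By (F2), it remains to handle the new marker $z_a$. Let $h=h(a)$. We use the following implication:
$$z_a\ge z_{a-2^j}\text{ for some }j<h\quad\Longrightarrow\quad S\text{ obeys }z_a\text{ at step }a.\tag{6}$$
Indeed, $S$ has at most $2^j+2^j\le2^h$ jobs after $z_{a-2^j}$.

*Case 1: $h\le2$.* Here $z_a=t^*_a$, and $S$ has no job after it. Take $S_a=S$.

*Case 2: $a$ is thick.* Here $t^*_a\ge z_a\ge t^*_{a-2^{h-1}}\ge z_{a-2^{h-1}}$. By (6), we may take $S_a=S$.

*Case 3: $a$ is thin.* Since $u_a<\sigma_a+\delta_a$, the schedule $S$ is among those considered in the definition of the weight name $u_a$. Hence $z_a$ is defined and $z_a\le t^*_a$. If the hypothesis of (6) holds, take $S_a=S$.

Otherwise, $z_a<z_{a-2^j}$ for every $j<h$. Let $S_a$ be a schedule attaining the minimum in the definition of $z_a$. It has weight at least $u_a\ge\sigma_a$ and obeys the markers of the context of $a$. It ends at $z_a$, so it has no job after $z_a$ or after any $z_{a-2^j}$. By (F2), it obeys all live markers. ∎

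*Proof of Proposition 4.5.* By Lemma 5.4 and (5), the final pool contains a schedule of weight at least $W/2\ge\mathrm{OPT}/(8\beta)$. Every schedule in the pool is $108$-feasible, and the running time was bounded in Section 5.1. ∎
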